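# Cell-division tessellations beyond STIT: existence, uniqueness and a phase transition for fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cell-division process, each convex cell waits an exponential time and is then cut by a random hyperplane. Schreiber and Thäle found anomalous surface-area fluctuations in one solvable case, the STIT tessellation. We treat general self-similar rules. We prove that each defines a unique tessellation process of $\mathbb R^d$. For isotropic rules in dimensions two and three, we expand general cell statistics down to a Gaussian remainder. For uniform cuts we find all exponents of this expansion, and obtain a phase transition when the splitting rate has degree $d/2$. The planar STIT tessellation is exactly critical. The volume-weighted model obeys a classical central limit theorem, even in dimension three.

## 1. Introduction

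### 1.1 The model

Let $d\ge2$. All polytopes are convex and $d$-dimensional. We write $|c|=\operatorname{vol}(c)$, $S(c)$, $D(c)$, $\omega(c)$, $\rho(c)$ and $V_j(c)$ for the volume, surface area, diameter, mean width, inradius and intrinsic volumes of $c$. The ball of radius $a$ about the origin is $B_a$, and $B=B_1$.

A *cut* of $c$ is a hyperplane specified by its unit normal $u$ and its relative position $\zeta\in(0,1)$ between the two supporting hyperplanes with that normal. A *rule* assigns measurably to each $c$ a rate $G(c)>0$ and a probability density $q_c(u,\zeta)$. Each cell independently lives for an exponential time of rate $G(c)$, and is then divided by a cut with density $q_c$. Starting from a polytope $W$, this gives a tessellation $Y_t(W)$.

We assume throughout that, for some $\alpha,\eta,Q>0$:

- **(A1)** $G(\lambda c+x)=\lambda^\alpha G(c)$ and $q_{\lambda c+x}=q_c$ for $\lambda>0$, $x\in\mathbb R^d$.
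- **(A2)** $0<q_c\le Q$.
- **(A3)** $G(c')\le Q\,(D(c')/D(c))^\eta\, G(c)$ whenever $c'\subset c$.

A rule is *isotropic* if it commutes with rotations.

Every rate $G=V_j^{\alpha/j}$, $1\le j\le d$, is allowed, because $V_j$ is comparable to the product of the $j$ longest axes of the John ellipsoid. The following cuts are allowed:

- *Uniform cuts*, whose law is the normalized restriction of the invariant measure $\Lambda(dH)=du\,dy$. Here $H=\{x:\langle x,u\rangle=y\}$ and $du$ is the uniform probability.
- Cuts in a uniform direction through a uniform point of the cell. For these $q_c\le d$.
- Cuts in a uniform direction with any positive bounded density for the relative position, or for the volume fraction.

The isotropic STIT tessellation [6] has uniform cuts and $G=\omega$, so $\alpha=1$.

### 1.2 Previous results

Schreiber and Thäle [1, 2] studied the total surface area of a STIT tessellation in a window $RW$. In the plane its fluctuations are Gaussian of order $R\sqrt{\log R}$. For $d\ge3$ they have order $R^{d-1}$, and non-Gaussian limits appear. They extended this to the planar vertex count and to intrinsic volumes of the cuts [3, 4]. For general additive functionals of STIT, Martínez and Nagel [11] obtained a variance upper bound.

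Cowan [8] introduced other rules, and such rules are used to model crack patterns [12]. Only STIT is spatially consistent [9], so for the others even existence in $\mathbb R^d$ is a problem. The known results are partial:

- For the STIT rate, [5] obtains existence and uniqueness under an unverified ergodicity hypothesis on cell shapes.
- For STIT cuts, [10] gives a sufficient condition for existence and verifies it for axis-parallel cuts. Uniqueness is left open.
- The Gibbsian theory [13] starts from a given initial tessellation.

I know of no fluctuation theorem for shape-dependent statistics, such as surface area, outside the STIT family.

### 1.3 New results

A *whole-space process* is a process $(Y_t)_{t>0}$ of locally finite tessellations of $\mathbb R^d$ by polytopes with two properties. Given the past at any time $s>0$, the cells of $Y_s$ evolve independently by the rule. Almost surely, each bounded set lies inside a single cell at all sufficiently small times.

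**Theorem 1.** Every rule has a whole-space process, unique in law. It is stationary and $Y_t\overset d=t^{-1/\alpha}Y_1$. There are $C,\gamma>0$ such that, if $W\supset B_y$, the processes $Y_t(W)$ and $Y_t$ can be coupled to agree in $B_a$ at all times with probability at least $1-C(a/y)^\gamma$.

A *cell statistic* is a real, measurable, motion-invariant function with $|\varphi(c)|\le C|c+B|$. Examples are all intrinsic volumes and all bounded functions of size and shape. Let $m_\varphi(t)$ be the mean of $\sum_{c\in Y_t}\varphi(c)$ per unit volume. For a fixed polytope $W$, put
$$F_R=\sum_{c\in Y_{R^\alpha}(W)}\varphi(Rc)\ \overset d=\sum_{c\in Y_1(RW)}\varphi(c).$$
Call $\varphi$ *additive* if $\varphi(c)=\varphi(c^+)+\varphi(c^-)$ for almost every polytope $c$ and almost every cut, where $c^\pm$ are the pieces.

Put $\vartheta=d/2$ if $d\le3$. If $d\ge4$, fix any $\vartheta\in(d-2,d)$.

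**Theorem 2.** For every isotropic rule there is a finite set $\Sigma\subset\{z\in\mathbb C:\vartheta\le\Re z<d\}$ such that, for every $W$ and every cell statistic,
$$F_R=m_\varphi(1)|W|R^d+\sum_{z\in\Sigma,\ \Re z>d/2}R^zP_z(\log R)+\mathcal E_R .$$
Each $P_z$ is a random polynomial that is either zero or not deterministic. Moreover:

**(a)** If $d\le3$, there are $\sigma\ge0$ and $\kappa\in\{0,\frac12,\frac32,\dots\}$, independent of $W$, such that
$$\frac{\mathcal E_R}{R^{d/2}(\log R)^\kappa}\Longrightarrow\mathcal N(0,\sigma^2|W|).$$
We have $\sigma>0$ unless $\varphi$ is additive. We have $\kappa=0$ if $\Sigma$ misses the line $\Re z=d/2$.

**(b)** If $d\ge4$, then $\mathbb E|\mathcal E_R|=o(R^\vartheta)$.

**(c)** $\Sigma$ contains every $z=d-k\alpha\ge\vartheta$ with $k=1,2,\dots$. If $m_\varphi^{(k)}(1)\ne0$, then $P_z\ne0$ when $z>d/2$, and $\kappa>0$ when $z=d/2$.

**Theorem 3.** For an isotropic rule with uniform cuts,
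$$\Sigma=\{d-k\alpha\ge\vartheta:k\ge1\},\qquad P_{d-k\alpha}=m_\varphi^{(k)}(1)\,\Xi_k .$$
The random variables $\Xi_k$ do not depend on $\varphi$, and $\Xi_1$ is never Gaussian. For $d\le3$, we have $\kappa=\frac12$ if $k=d/(2\alpha)$ is an integer and $m_\varphi^{(k)}(1)\ne0$. Otherwise $\kappa=0$.

Suppose that the cuts are uniform, $d\le3$ and $m_\varphi'(1)\neq0$. By scaling, the last condition holds for the number of cells and for the surface area. Then $F_R-m_\varphi(1)|W|R^d$ behaves as follows.

| Degree of the rate | Order | Limit | Examples |
|---|---|---|---|
| $\alpha<d/2$ | $R^{d-\alpha}$ | non-Gaussian | STIT in $\mathbb R^3$ |
| $\alpha=d/2$ | $R^{d/2}\sqrt{\log R}$ | Gaussian | STIT in $\mathbb R^2$ |
| $\alpha>d/2$ | $R^{d/2}$ | Gaussian | $G=\operatorname{vol}$; $G=S$ in $\mathbb R^3$ |

For $d\ge4$, the conclusion of the first row holds whenever $\alpha<2$.

The threshold has a simple explanation. The first cut of $RW$ takes a time of order $R^{-\alpha}$. This delays the entire evolution and changes $F_R$ by order $R^{d-\alpha}$, which competes with local noise of order $R^{d/2}$.

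**Scope.** Theorems 2 and 3 concern the process grown in the window. For STIT this is the stationary tessellation restricted to the window, as in [1]. For $d\ge4$ we do not identify the remainder. Assumption (A2) excludes discrete directional distributions.

**Method.** We use the martingale approach of [1] and the zero-cell construction of [7]. The division of a spectrum at half the growth rate is classical for branching processes; see [14–17]. The main task here is to prove that the relevant spectrum is discrete, although cells can be arbitrarily thin and have arbitrarily many facets. We do so with a weight built from the distances of a tagged point to its two nearest facet hyperplanes.

## 2. A Lyapunov estimate

Constants in $\lesssim$ depend on the rule and on fixed parameters, but not on the cell. Write
$$\langle\varphi,Y\rangle=\sum_{c\in Y}\varphi(c),\qquad M_t\varphi(c)=\mathbb E\langle\varphi,Y_t(c)\rangle,$$
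$$J\varphi(c,H)=\varphi(c^+)+\varphi(c^-)-\varphi(c),\qquad \mathcal L\varphi(c)=G(c)\,\mathbb E J\varphi(c,H).$$
Rates inside $c$ are at most $QG(c)$, so there is no explosion. Also $M_t\varphi=e^{t\mathcal L}\varphi$ pointwise whenever $|\varphi|\le f$ for some $f$ with $\mathbb Ef(c^\pm)\lesssim f(c)$. Comparison with cubes in (A3) gives
$$\rho^\alpha\lesssim G\lesssim D^\alpha .$$

A set of polytopes is *null* if, for each $n$, $\Lambda^{\otimes n}$-almost no arrangement of $n$ hyperplanes has a cell in it. "Almost every" and "absolutely continuous" refer to these null sets. They are preserved by similarities. The pieces of almost every cut of almost every polytope avoid any given null set.

Let $e$ be the direction of a diameter of $c$. The width of $c$ in direction $u$ is at least $D|\langle u,e\rangle|$. So the distance $y(H)$ of the cut from the origin is at least $D|\langle u,e\rangle|\,|\zeta-\zeta_0(u)|$ for some real $\zeta_0(u)$. By (A2),
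$$\mathbb E(D/y(H))^b\lesssim1\quad(0<b<1),\qquad \mathbb P(H\cap B_a\ne\emptyset)\lesssim(a/D)^{1/2}.\tag{2.1}$$

**Lemma 1.** For each $\varepsilon>0$ there is $\delta>0$ such that, with probability at least $1-\varepsilon$, both pieces satisfy $\omega(c^\pm)\le(1-\delta)\omega(c)$.

*Proof.* For small $s$, with probability at least $1-\varepsilon$ we have $|\langle u,e\rangle|\ge s$ and $s\le\zeta\le1-s$. The support function of each piece then drops by at least $s^2D$ at $u$ or at $-u$. Taking the origin in $c$, these support functions are $D$-Lipschitz. The drop is therefore at least $s^2D/2$ on a cap of radius $s^2/4$. Integrate over the sphere. ∎

Call a function $f\ge0$ on polytopes *tame* if
$$f(c^+)+f(c^-)\le(1+\xi)f(c),$$
where $\xi=\xi(c,H)\ge0$ vanishes unless $H$ meets a fixed ball, and $\sup_c\mathbb E\xi^{1+\varepsilon}<\infty$ for some $\varepsilon>0$.

**Lemma 2.** If $f$ is tame and $p\ge0$, then

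- (a) $M_t(fG^p\mathbf 1_{D\ge1})\lesssim t^{-p}f$ for all $t>0$;
- (b) $M_tf\lesssim f$ for $t\le1$;
- (c) $M_t(f(1+G)^p)\lesssim f$ for $\frac12\le t\le1$.

By scaling, (a) also holds, with the same constant, for $f(\cdot/L)$ and $\mathbf 1_{D\ge L}$.

*Proof.* By Hölder's inequality and (2.1), $\mathbb E\xi\lesssim\min(1,\omega^{-s})$ for some $s>0$. Call a cut *bad* if the contraction in Lemma 1 fails. Choose $\delta$ so that $\mathbb E[1+\xi;\text{bad}]\le\frac14$. Put
$$\chi(x)=(1+(x_0/x)^s)^{-n},\qquad g(x)=\min(1,(x_0/x)^s),\qquad F=f\,\chi(\omega).$$
The function $\chi$ is increasing, and logarithmic differentiation gives
$$\chi((1-\delta)x)\le e^{-\delta nsg(x)/2}\chi(x).$$
Choose $n$ so that $e^{-\delta ns/2}\sup_c\mathbb E(1+\xi)\le\frac14$.

Consider the ratio $\mathbb E[F(c^+)+F(c^-)]/F(c)$. If $\omega\le x_0$, it is at most $\frac12$. If $\omega>x_0$, it is at most
$$\mathbb E\xi+1-\tfrac34(1-4^{-g(\omega)})\le1+\mathbb E\xi-\tfrac9{16}g(\omega).$$
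For large $x_0$ we have $\mathbb E\xi\le g(\omega)/16$ in this range. In both cases,
$$\mathbb E[F(c^+)+F(c^-)]\le(1-\tfrac12g(\omega))F(c).\tag{2.2}$$
Note that $F\le f$, and $F\gtrsim f$ on $\{D\ge1\}$.

*Part (b).* Sum (2.2) over generations. The expected sum of $g(\omega)F$ over all cells ever born from $c$ is at most $2f(c)$. Since $\mathbb E\xi\lesssim g(\omega)$, all cuts of cells with $D\ge1$ together increase $\langle f,Y_t\rangle$ by at most $Cf(c)$ in mean. Cells with $D<1$ are cut at a bounded rate. Hence $M_tf\le Cf+C\int_0^tM_sf\,ds$, and Gronwall's inequality applies.

*Part (a).* By (2.2), the operators $h\mapsto F^{-1}M_t(Fh)$ form the semigroup of a killed jump process on $\{F>0\}$. This process waits at rate $G(c)$, moves to $c^\pm$ with the cut law weighted by $F(c^\pm)/F(c)$, and is killed otherwise. Each jump has conditional probability at least $\frac34$ of killing it or of multiplying $\omega$ by at most $1-\delta$.

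By (A3), a bounded number of such contractions takes it permanently out of $\{\lambda\le G<2\lambda\}$. Its number of visits to that set therefore has a uniform geometric tail. Summing over dyadic levels, its total time in $\{G\ge\lambda\}$ has $L^j$ norm at most $C_j/\lambda$, for every $j$.

If the process is alive at time $t$ with $G\ge Q\lambda$, it has spent all of $[0,t]$ in $\{G\ge\lambda\}$. This has probability at most $(C_j/\lambda t)^j$. Thus $M_t(FG^p)\lesssim t^{-p}F$, which gives (a).

Part (c) follows because $G\lesssim1$ on $\{D<1\}$. ∎

## 3. The tagged cell

A polytope $K$ is *pointed* if $0\in\operatorname{int}K$. Let $y_1\le y_2\le\cdots$ be the distances from $0$ to its facet hyperplanes. They are at most $D(K)$. Since $K$ contains a half-ball of radius $y_2$,
$$y_2\le2\rho\lesssim G^{1/\alpha}.\tag{3.1}$$
Let $X_t$ be the cell of $Y_t(K)$ containing $0$. For $k\in\{1,2\}$ and $0<b<1$, put
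$$v(K)=v_{k,b}(K)=\prod_{i\le k}\min(y_i,1)^{-b},$$
with $v=0$ on polytopes that are not pointed.

A cut multiplies $v$ by at most $1+(D/y(H))^b\mathbf 1_{y(H)<1}$, so $v$ is tame by (2.1). Hence
$$\mathbb E_Kv(X_t)\lesssim v(K)\qquad(t\le1).\tag{3.2}$$
By (3.1), $v\lesssim(1+G)^{kb/\alpha}\prod_{i\le k}\min(y_i,L)^{-b}$ for every $L$. The scaled form of Lemma 2(a) then gives
$$\mathbb E_K[v(X_t);D(X_t)\ge L]\lesssim\prod_{i\le k}\min(y_i(K),L)^{-b}\qquad(\tfrac12\le t\le1).\tag{3.3}$$

Let $\Lambda_N$ be the restriction of $\Lambda$ to hyperplanes meeting $B_N$. Let $\nu_\emptyset$ be the image of $\sum_{j\le N}\Lambda_N^{\otimes j}$ under the map sending an arrangement to its cell containing $0$. Define $\nu_H$ in the same way, with a fixed hyperplane $H$ added to the arrangement. Unbounded cells are discarded. Since $b<1$,
$$\nu_\emptyset(v)<\infty,\qquad \nu_H(v)\le C_N\min(y(H),1)^{-b}.\tag{3.4}$$

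The next lemma says that the tagged cell usually retains at most $k-1$ of its original facets.

**Lemma 3.** Fix $b'\in(b,1)$. For each $\varepsilon>0$ there is $N$ with the following property. For every pointed $K$ and $t\in[\frac12,1]$, the law of $X_t$ is a sum of measures $\lambda'_K+\lambda''_K$ such that
$$\lambda''_K(v)\le C\prod_{i\le k}y_i^{-b}+\varepsilon\min(y_1,1)^{-b'}\mathbf 1_{y_k\ge1},$$
with $C$ independent of $\varepsilon$. If $k=2$ and $y_1<N$, then $\lambda'_K\le N\nu_H$, where $H$ is the nearest facet hyperplane of $K$. Otherwise $\lambda'_K\le N\nu_\emptyset$.

*Proof.* If $y_k<1$, take $\lambda'_K=0$ and use (3.2). Suppose $y_k\ge1$, and write $\bar v=\min(y_1,1)^{-b'}$. Let $\lambda''_K$ be the contribution of the following events. We bound the expectation of $v(X_t)$ on each.

1. $D(X_t)\ge\min(y_k(K),L)$. By (3.3), the bound is $C\prod_{i\le k}y_i^{-b}+CL^{-b}\bar v$.

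2. $y_k(X_t)<1/L$. Here $v\le L^{b-b'}v_{k,b'}$, so (3.2) gives the bound $CL^{b-b'}\bar v$.

3. The tagged cell is cut by a hyperplane meeting $B_L$ while its diameter is at least $L'$.

4. The tagged cell is cut more than $L''$ times while its diameter lies in $[1/L,L']$.

By Lemma 1, the number of cuts at each dyadic diameter scale has a uniform geometric tail. With (2.1), this shows that event 3 has probability $\lesssim(L/L')^{1/2}$. It also shows that the probability of event 4 tends to zero uniformly as $L''\to\infty$. By Hölder's inequality and (3.2) for $b'$, an event of probability $p$ contributes at most $Cp^{1-b/b'}\bar v$. Choosing $L,L',L''$ large, in that order, proves the bound on $\lambda''_K$.

Outside these events, $X_t$ lies in the open ball of radius $\min(y_k(K),L)$. It is determined by the hyperplanes meeting that ball. These are among the cuts made after the diameter fell below $L'$, together with the nearest original facet hyperplane if $k=2$.

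There are at most $L''$ such cuts, and all meet $B_{L'}$. By (3.1), each was made on a cell of width at least $1/L$ in every direction. Its conditional density with respect to $\Lambda$ is therefore at most $QL$. The bound on $\lambda'_K$ follows for large $N$. ∎

We combine this with a classical criterion; compare [18]. For a positive weight $w$, let $\mathcal B_w$ be the space of measurable complex functions with finite norm $\sup|\varphi|/w$.

**Lemma 4.** Let $T=T'+T''$ be bounded operators on $\mathcal B_w$. Suppose $|T'\varphi|\le w\int(|\varphi|/w)\,d\nu$ for a finite measure $\nu$. Then the essential spectral radius of $T$ is at most $\|T''\|$.

*Proof.* The operator $T'$ factors through $L^2(\nu)$, so it is weakly compact. The space $\mathcal B_w$ is isometric to a space of continuous functions on a compact set. On such a space, a product of two weakly compact operators is compact [19, VI.7]. Thus $T^n$ differs from a compact operator by at most $\|T''\|^n+n\|T'\|\|T''\|^{n-1}$ in norm. ∎

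## 4. Proof of Theorem 1

Take $v=v_{1,b}$ with $b=\frac12$. By scaling,
$$\mathsf P_rg(K)=\mathbb E_{e^rK}\,g(X_{1-e^{-\alpha r}})$$
is a Markov semigroup on pointed polytopes. By (3.2), $\mathsf P_rv(K)\lesssim v(e^rK)$, so it is uniformly bounded on $\mathcal B_v$. By Lemmas 3 and 4, $\mathsf P=\mathsf P_{r_0}$ has essential spectral radius less than one for some large $r_0$. Its Cesàro means therefore converge in norm. This gives an invariant probability $\pi$ with $\pi(v)<\infty$.

We use two further facts.

- The singular part of $\mathsf P_r(K,\cdot)$ has mass $\lesssim(e^ry_1)^{-b}$. This follows by letting $\varepsilon\to0$ in Lemma 3.
- The measure $\mathsf P_r(K,\cdot)$ charges every non-null set of pointed polytopes inside $\operatorname{int}(e^rK)$. Indeed, such a polytope is produced by cutting along its facets in turn and then waiting, and $q>0$.

Let $\mathsf Pg=\lambda g$ with $|\lambda|=1$ and $g\ne0$. Since $|g(K)|\lesssim v(e^{nr_0}K)$ for every $n$, the function $g$ is bounded. For the stationary $\mathsf P$-chain $(K_n)$ we have $\mathbb E|g(K_n)-\lambda^ng(K_0)|^2=0$. By the second fact, $g$ is almost everywhere equal to a constant $g_0$. By the first fact, $\lambda^ng(K)=\mathsf P^ng(K)\to g_0$ for every $K$. Hence $\lambda=1$ and $g$ is constant.

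Thus $\mathsf P$ has a spectral gap. The measure $\pi$ is its unique invariant probability, so it is invariant under every $\mathsf P_r$. For some $\gamma>0$,
$$\|\mathsf P_r(K,\cdot)-\pi\|_{TV}\lesssim e^{-\gamma r}v(K).$$
The two facts also show that $\pi$ has exactly the null sets of Section 2 among pointed polytopes.

Let $Z$ have law $\pi$. If $y=y_1(K)\ge1$, then $\mathbb E_Kv(X_{y^{-\alpha}}/y)\lesssim1$ by (3.2). Applying $\mathsf P_{\log y}$, and then rescaling time, gives
$$\|\operatorname{Law}_K(X_s)-\operatorname{Law}(s^{-1/\alpha}Z)\|_{TV}\lesssim(s^{1/\alpha}y_1(K))^{-\gamma}.\tag{4.1}$$

*Existence.* Invariance of $\pi$ says that the laws of $s^{-1/\alpha}Z$ form an entrance law for the tagged cell. So there is a tagged-cell process $(Z_s)_{s>0}$ with these marginals. It increases to $\mathbb R^d$ as $s\downarrow0$. Run an independent division process in each piece cut off from it. Every bounded set lies in some $Z_s$, so the result is locally finite and is a whole-space process.

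*Uniqueness.* In any whole-space process, the zero cell at time $s$ has $y_1\to\infty$ as $s\downarrow0$. Apply (4.1) on the interval $[s,t]$ and let $s\downarrow0$. The zero cell at time $t$ must have the law of $t^{-1/\alpha}Z$. These laws determine the process in every bounded set. Stationarity and scaling follow from uniqueness.

*Coupling.* Use (4.1) to couple the zero cells at the time $s$ with $s^{-1/\alpha}=\sqrt{ay}$, and use the same cuts inside them afterwards. Since $\pi(v)<\infty$, they agree and contain $B_a$ except with probability $\lesssim(a/y)^{\gamma/2}+(a/y)^{b/2}$. ∎

## 5. Discreteness of the spectrum

From now on the rule is isotropic. Put $\beta=d/2+\frac14$ if $d\le3$. If $d\ge4$, choose $\beta\in(1,2)$ with $d-\beta<\vartheta$. Let $b=\beta/2$ and $v=v_{2,b}$, and define
$$I(c)=\int_cv(c-x)\,dx,\qquad w(c)=I(c)+|c+B|,\qquad U=\sum_{j\le d-2}V_j .$$

Let $\ell,\ell'$ be the distance functions to two hyperplanes. Over any ball of radius $D$,
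$$\int(\ell\ell')^{-b}\lesssim\begin{cases}D^{d-\beta}(\sin\theta)^{1-\beta}&\text{if they meet at angle }\theta,\\ D^{d-1}h^{1-\beta}&\text{if they are parallel at distance }h.\end{cases}\tag{5.1}$$
For small or zero angles, integrate first in a normal direction, using $\int_{\mathbb R}|x|^{-b}|x+h|^{-b}dx=C|h|^{1-\beta}$. For other angles, use the two signed distances as coordinates. In particular, $I$ is finite.

We have $w(c)=\int f(c-x)\,dx$, where $f(c)=v(c)+\mathbf 1_{c\cap B\ne\emptyset}$ is tame. Hence $\mathbb Ew(c^\pm)\lesssim w(c)$, and Lemma 2 gives
$$M_tw\lesssim w\quad(t\le1),\qquad M_t(w(1+G)^p)\lesssim w\quad(\tfrac12\le t\le1).\tag{5.2}$$

By (3.1) and the inequality $S\le d\operatorname{vol}/\rho$, we have $\operatorname{vol}+S\lesssim I$. Steiner's formula then gives $w\asymp I+U$. Inner parallel bodies have smaller surface area, so for $g\ge0$,
$$\int_cg(y_1(c-x))\,dx\le S(c)\int_0^\infty g(y)\,dy.\tag{5.3}$$

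Let $\mathcal B$ be the space $\mathcal B_w$ of motion-invariant functions. It contains every cell statistic. Define a semigroup on $\mathcal B$ by
$$T_r\varphi(c)=(M_{1-e^{-\alpha r}}\varphi)(e^rc).$$
By (5.2), $\|T_r\|\lesssim e^{dr}$. We say that $\psi\ne0$ is an *eigenfunction with exponent $z$* if $T_r\psi=e^{zr}\psi$ for all $r$.

**Proposition 5.** The essential spectral radius of $T_1$ is at most $e^{d-\beta}$. No eigenfunction with $\Re z>d-\beta$ vanishes almost everywhere.

*Proof.* Let $r$ be a large integer. First suppose $|\varphi|\le I$. The pointed function $\tilde\varphi=\varphi v/I$ is rotation invariant, satisfies $|\tilde\varphi|\le v$, and gives
$$T_r\varphi(c)=\int_{e^rc}\mathbb E_{e^rc-x}\,\tilde\varphi(X_{1-e^{-\alpha r}})\,dx.$$
Split this by Lemma 3, with $\varepsilon=e^{-\beta r}$. By (5.3), the $\lambda''$ part is at most
$$Ce^{(d-\beta)r}\int_c(y_1y_2)^{-b}dx+C\varepsilon(\operatorname{vol}+S)(e^rc)\le Ce^{(d-\beta)r}I(c).$$
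By rotation invariance, $\nu_H(|\tilde\varphi|)$ depends only on $y(H)$. So (5.3) bounds the $\lambda'$ part by $C_rI(c)\,\nu(|\tilde\varphi|)$, where
$$\nu=\nu_\emptyset+\int\nu_H\,\Lambda_N(dH).$$
This measure is absolutely continuous, and $\nu(v)<\infty$ by (3.4).

For general $\varphi$, use the equivalent weight $w_r=I+e^{-2r}U$. If $|\varphi|\le w_r$, apply the preceding splitting to $\varphi_1=\varphi I/w_r$. The rest satisfies $|\varphi-\varphi_1|\le e^{-2r}U$, so
$$|T_r(\varphi-\varphi_1)(c)|\lesssim e^{-2r}w(e^rc)\lesssim e^{(d-2)r}w_r(c).$$
Thus $T_r=T'+T''$ as in Lemma 4. Here $\|T''\|\le Ce^{(d-\beta)r}$ in the $w_r$ norm, with $C$ independent of $r$. Taking $r$th roots proves the first claim. The second follows because $T'$ annihilates functions that vanish almost everywhere. ∎

The Riesz projections of $T_1$ commute with every $T_r$. They give an invariant decomposition $\mathcal B=E\oplus E'$ with $\dim E<\infty$ and
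$$T_r|_E=e^{rA},\qquad \|T_r|_{E'}\|\lesssim e^{(\vartheta-\varepsilon_0)r}\tag{5.4}$$
for some $\varepsilon_0>0$, where all eigenvalues of $A$ have real part at least $\vartheta$. We have used that a measurable semigroup of invertible matrices is exponential. For $\Re z\ge\vartheta$, let $E_z$ be the generalized eigenspace of $A$, possibly zero. Let $\varphi_z$ be the component of $\varphi$ in $E_z$.

Put $\mu_t(\varphi)=m_\varphi(t)=\mathbb E[\varphi(Z_t)/|Z_t|]$ and $\mu=\mu_1$. If $|\varphi|\lesssim\operatorname{vol}$, Section 4 gives
$$e^{-dr}T_r\varphi(c)=\int_c\mathsf P_r(\varphi/\operatorname{vol})(c-x)\,dx\longrightarrow\mu(\varphi)|c|.$$
An eigenfunction with $\Re z=d$ is bounded by a multiple of $\lim_r e^{-dr}w(e^rc)=2|c|$. It is therefore a multiple of $\operatorname{vol}$. There are no Jordan blocks on this line, because $\|T_r\|\lesssim e^{dr}$.

Hence $e^{-dr}T_r$ converges in norm to the projection on $E_d=\mathbb C\operatorname{vol}$. As a norm limit of positive kernels, this projection is given by a measure, which must be $\mu$. Together with (5.2), we obtain
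$$\varphi_d=\mu(\varphi)\operatorname{vol},\qquad\mu T_r=e^{dr}\mu,\qquad\mu(wG^p)<\infty\quad(p\ge0).\tag{5.5}$$
Define $\Sigma$ to be the set of eigenvalues of $A$ other than $d$.

## 6. The exponents

Let $M^*$ be the operator $M_1$ of the isotropic STIT rule. By [1, Theorem 1], $M^*\psi(c)$ is the expected sum of $\psi$ over the cells into which a Poisson hyperplane process of intensity $\Lambda$ divides $c$.

**Lemma 6.** For $\psi\in\mathcal B$ there are constants $a,a'$ such that, for each fixed polytope $c$,
$$M^*\psi(Lc)=a|c|L^d+a'S(c)L^{d-1}+O(L^{d-2}\log^4L).$$

*Proof.* For a polyhedron $K$, let $g(K)$ be the expected sum of $\psi f/w$ over the Poisson cells in $K$, with $f$ as in Section 5. By stationarity,
$$M^*\psi(Lc)=\int_{Lc+B}g(Lc-x)\,dx.$$
Only cells meeting $B$ contribute to $g(K)$. Their sum is bounded by
$$\|\psi\|\,(1+v(K))\prod_{H\cap B\neq\emptyset}2y(H)^{-b},$$
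where the product runs over the Poisson hyperplanes. This product has a finite moment of some order greater than one.

All Poisson cells meeting $B$ lie in $B_h$, except with probability exponentially small in $h$. To see this, ask for one hyperplane with normal near each of the $2d$ coordinate directions, at distance between $1$ and a small multiple of $h$.

Suppose $K$ meets $B$ and at most one of its facet hyperplanes meets $B_h$. By Hölder's inequality, replacing $K$ by the corresponding half-space, or by $\mathbb R^d$, changes $g(K)$ by $O(e^{-\delta h}(1+v(K)))$ for some $\delta>0$.

Put $a=g(\mathbb R^d)$. By isotropy, the value for a half-space is a function $g_0(y)$ of the signed distance of the origin from its boundary, taken positive inside. The function $g_0(y)-a\mathbf 1_{y>0}$ is integrable and decays exponentially. Let $a'$ be its integral.

Take $h=\log^2L$. Points within distance $h$ of two facet hyperplanes of $Lc$ contribute $O(L^{d-2}h^2)$. Integrating over the remaining points, facet by facet, gives the formula. ∎

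Comparing powers of $L$ yields the following consequence.

**(L)** Let $d-2<\Re z<d$. On the set of polytopes $c$ satisfying $M^*\psi(e^nc)=e^{zn}\psi(c)$ for all $n\ge1$, the function $\psi$ is a constant multiple of $S$.

**Proposition 7.**

- (i) If $z=d-k\alpha\ge\vartheta$, then $E_z\ne0$, and $m_\varphi^{(k)}(1)$ is a linear function of $\varphi_z$ alone.
- (ii) If $z\in\Sigma$, the only additive element of $E_z$ is zero.
- (iii) For uniform cuts, all exponents have the form $d-k\alpha$. The space $E_{d-k\alpha}$ is spanned by a function $h_k$ with $\mathcal L^kh_k=\operatorname{vol}$, and $\varphi_{d-k\alpha}=m_\varphi^{(k)}(1)h_k$.

*Proof.* For $\varphi\in\mathcal B$ we have $|\mathcal L^k\varphi|\lesssim\|\varphi\|G^kw$. Scaling gives
$$\mathcal LT_r=e^{-\alpha r}T_r\mathcal L.\tag{6.1}$$

(i) By (5.5) and scaling, $m_\varphi(t)=\mu_{1/2}(M_{t-1/2}\varphi)$ for $t\ge\frac12$. The bounds (5.2) and (5.5) justify differentiation under the integral, so $m_\varphi^{(k)}(1)=\mu(\mathcal L^k\varphi)$. This is a bounded functional on $\mathcal B$, and
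$$\mu\mathcal L^kT_r=e^{(d-k\alpha)r}\mu\mathcal L^k.$$
It therefore vanishes on $E'$ and on every generalized eigenspace other than $E_z$.

It is not the zero functional. For $\varphi=\operatorname{vol}^{1+i\theta}$ we have $m_\varphi(t)=t^{-id\theta/\alpha}m_\varphi(1)$, and $m_\varphi(1)\ne0$ for small $\theta\ne0$.

(ii) If $\psi$ is additive, then $M_t\psi=M^*\psi=\psi$ almost everywhere. So $T_r\psi=\psi(e^r\cdot)$ almost everywhere, and the additive elements of $E_z$ form an invariant subspace. If it is nonzero, it contains an eigenfunction $\psi$. By (L), $\psi$ is almost everywhere a multiple of $S$. Since $JS>0$, that multiple is zero. This contradicts Proposition 5.

(iii) By (5.2) and (6.1), $\mathcal LT_r$ is bounded on $\mathcal B$ for large $r$. Since $T_rE=E$, we have $\mathcal LE\subset\mathcal B$. Also $T_r\mathcal L=\mathcal Le^{r(A+\alpha)}$ on $E$. Hence $\mathcal L$ maps $E_z$ into $E_{z+\alpha}$.

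For $z\ne d$ this map is injective. Otherwise its kernel, which is invariant, contains an eigenfunction $\psi$. Then $\mathbb EJ\psi=0$ everywhere. Our cuts are those of STIT, so $M_t\psi=M^*\psi=\psi$. By (L), $\psi$ is a multiple of $S$, and $\mathbb EJS>0$ forces $\psi=0$.

No exponent has real part greater than $d$. Iterating the injection shows that every nonzero $E_z$ embeds in $E_d$ under some $\mathcal L^k$. Thus $z=d-k\alpha$ and $\dim E_z=1$. The formula for $\varphi_z$ follows from (i), since $\mu(\mathcal L^kh_k)=1$. ∎

## 7. Proofs of Theorems 2 and 3

Fix $W$, with $0$ in its interior. Constants may now depend on $W$. Put
$$\widetilde Y_s=e^sY_{e^{\alpha s}}(W)\qquad(s\ge0).$$
This is a branching Markov process with mean semigroup $T$, in which a cell $c$ splits at rate $\alpha G(c)$. With $r=\log R$, we have $F_R=\langle\varphi,\widetilde Y_r\rangle$.

### 7.1 Moments

Define
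$$\Theta(c)=1+\#\{\text{facets of }c\}+\sum(\sin\theta)^{1-\beta},\qquad\Omega=(1+D)^{d-\beta}\Theta,$$
where the sum runs over non-parallel pairs of facets and $\theta$ is their angle.

Almost surely, any two parallel facets of a cell lie on the boundary of the dilated window. Their distance is then $\gtrsim D(c)$. By (3.1) and (5.1), all cells of the process satisfy
$$w\lesssim(1+G)^{\beta/\alpha}\Omega.\tag{7.1}$$

Call $p\ge1$ *admissible* if $p(d-\beta)<d$ and $p(\beta-1)<d-1$. For $d\le3$, both $2$ and $9/4$ are admissible.

**Lemma 8.** For admissible $p$ and every $n\ge0$,
$$\mathbb E\langle(1+G)^n\Omega^p,\widetilde Y_s\rangle\lesssim e^{ds}.$$

*Proof.* Define $\Theta_0$ like $\Theta$, using only facet hyperplanes that meet $B_3$. A cut that misses $B_3$ does not increase $\Theta_0$. Any other cut multiplies it by at most $2+X$. Here $X$ is the average of $(\sin\theta)^{1-\beta}$ over the angles between the cut and those hyperplanes, or zero if there are none. By (A2), $X$ has a uniformly bounded moment of some order greater than $p$. Hence $\mathbf 1_{c\cap B\ne\emptyset}\,\Theta_0(c)^p$ is tame.

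Put $R=e^s$, so that $\widetilde Y_s\overset d=Y_1(RW)$. For dyadic $L\ge1$ with $L\lesssim R$, cover $RW$ by $O((R/L)^d)$ balls of radius $L$. A cell with $D<2L$ that meets one of these balls lies in the concentric ball of radius $3L$.

Apply the scaled Lemma 2(a) in each ball. The cells with $L\le D<2L$ contribute $\lesssim R^dL^{p(d-\beta)-d}$, which is summable in $L$. By Lemma 2(c), the cells with $D<1$ contribute $\lesssim R^d$. ∎

Put $\Gamma_p\psi=\alpha G\,\mathbb E|J\psi|^p$. The same one-cut estimate gives $\mathbb E\Theta(c^\pm)^p\lesssim\Theta(c)^p$. By (7.1), for some $n$ we have $\Gamma_p\psi\lesssim\|\psi\|^p(1+G)^n\Omega^p$ on all cells of the process. Consequently
$$\mathbb E\langle\Gamma_p\psi,\widetilde Y_s\rangle\lesssim\|\psi\|^pe^{ds}.\tag{7.2}$$

### 7.2 The expansion

For fixed $r$, the process $s\mapsto\langle T_{r-s}\psi,\widetilde Y_s\rangle$ is a martingale on $[0,r]$. It is smooth between cuts and jumps by $J(T_{r-s}\psi)$ at a cut. For $\psi\in E$ it extends to all $s\ge0$, using $e^{(r-s)A}$.

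For $1<p\le2$, the Burkholder–Davis–Gundy inequality bounds the $p$th moment of an increment by a constant times $\mathbb E\sum|\text{jumps}|^p$. We use $p=2$ if $d\le3$. If $d\ge4$, we choose $p$ with
$$\max(d-\beta,\vartheta-\varepsilon_0)<d/p<\vartheta .$$
This $p$ is admissible and lies in $(1,2)$.

Let $E_+$ be the sum of the $E_z$ with $\Re z>d/2$, and let $\varphi_+$ be the component of $\varphi$ in it. By (7.2), for $\psi\in E_+$ the limit
$$\Xi(\psi)=\lim_{s\to\infty}\langle e^{-sA}\psi,\widetilde Y_s\rangle$$
exists almost surely and in $L^1$. It is linear in $\psi$, and $\Xi(\operatorname{vol})=|W|$. Define the polynomials
$$P_z(r)=e^{-zr}\,\Xi(e^{rA}\varphi_z).$$
Then $\mathcal E_R=F_R-\Xi(e^{rA}\varphi_+)$. Put
$$\psi_u=\begin{cases}T_u(\varphi-\varphi_+),&u\ge0,\\-e^{uA}\varphi_+,&u<0.\end{cases}$$
Adding the martingale for $\varphi-\varphi_+$ on $[0,r]$ and the one for $-\varphi_+$ on $[r,\infty)$ gives
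$$\mathcal E_R=\langle\psi_r,\widetilde Y_0\rangle+N^{r}_\infty.\tag{7.3}$$
Here $N^r$ is a real martingale that starts at zero and jumps by $J\psi_{r-s}$ at a cut at time $s$. The first term has $L^1$ norm $\lesssim\|\psi_r\|$. For each admissible $p'$,
$$\mathbb E\sum_s|\Delta N^r_s|^{p'}\lesssim\int_0^\infty\|\psi_{r-s}\|^{p'}e^{ds}\,ds.\tag{7.4}$$

There are two cases.

- **Noncritical case.** The function $\varphi$ has no component with $\Re z=d/2$. Then $\|\psi_u\|\lesssim e^{du/p-\varepsilon|u|}$ for some $\varepsilon>0$.
- **Critical case.** Otherwise $d\le3$. The same bound holds for $u<0$. As $u\to\infty$,
$$\psi_u=e^{du/2}u^j\Big(\sum_\theta e^{i\theta u}g_\theta+o(1)\Big)\tag{7.5}$$
in $\mathcal B$. Here $j\ge0$ is an integer, and the sum runs over a finite nonempty family of eigenfunctions $g_\theta\in E_{d/2+i\theta}$.

For $d\ge4$, (7.3) and (7.4) give $\mathbb E|\mathcal E_R|\lesssim R^{d/p}$. This proves Theorem 2(b).

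Suppose $P_z$ is deterministic. Then the uniformly integrable martingale $\langle e^{-sA}\varphi_z,\widetilde Y_s\rangle$ is constant, so it has no jumps. As in Section 4, every non-null set of polytopes inside $e^sW$ is charged at time $s$. Hence, for almost every $(c,H)$, the analytic function $s\mapsto J(e^{-sA}\varphi_z)(c,H)$ vanishes for almost all large $s$. It therefore vanishes at $s=0$. By Proposition 7(ii), $\varphi_z=0$. Thus $P_z$ is not deterministic whenever $\varphi_z\ne0$.

### 7.3 The Gaussian remainder

Let $d\le3$. The expansion and (7.4) already show that, for every real $g\in\mathcal B$,
$$e^{-ds}\langle g,\widetilde Y_s\rangle\to\mu(g)|W|\quad\text{in }L^1.\tag{7.6}$$
This extends to $g=\Gamma_2\psi$ for $\psi\in\mathcal B$. Indeed, $\min(g,L)\in\mathcal B$, and Lemma 8 with $p=9/4$ gives
$$e^{-ds}\,\mathbb E\langle g\mathbf 1_{g>L},\widetilde Y_s\rangle\lesssim L^{-1/8}.$$

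The predictable quadratic variation of $N^r$ at infinity is
$$e^{dr}\int_{-\infty}^re^{-du}\Big[e^{-d(r-u)}\langle\Gamma_2\psi_u,\widetilde Y_{r-u}\rangle\Big]du.\tag{7.7}$$

In the noncritical case, (7.2), (7.6) and dominated convergence show that (7.7), divided by $e^{dr}$, converges in $L^1$ to $\sigma^2|W|$, where
$$\sigma^2=\int_{\mathbb R}e^{-du}\mu(\Gamma_2\psi_u)\,du.$$
Put $\kappa=0$.

In the critical case, insert (7.5) into (7.7) and apply (7.6) by polarization. The error terms are negligible by (7.2), and cross terms with different frequencies average to zero. So (7.7), divided by $e^{dr}r^{2j+1}$, converges in $L^1$ to $\sigma^2|W|$, where
$$\sigma^2=\frac1{2j+1}\sum_\theta\mu(\Gamma_2g_\theta).$$
Put $\kappa=j+\frac12$.

In both cases, (7.4) with $p'=9/4$ is $o((e^{dr/2}r^\kappa)^{p'})$. The first term of (7.3) is $o(e^{dr/2}r^\kappa)$ in $L^1$.

We now use the martingale central limit theorem [20, Ch. 5, §5]. It states that terminal values of square-integrable martingales started at zero converge to $\mathcal N(0,a)$ if their predictable variations converge in probability to $a$ and $\mathbb E\sum|\text{jumps}|^{p'}\to0$ for some $p'>2$. This proves the convergence in Theorem 2(a).

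It remains to prove positivity. Recall that $\mu$ has exactly the null sets of Section 2 among invariant sets, and that $q>0$. Thus $\mu(\Gamma_2\psi)=0$ only if $\psi$ is additive. In the critical case, $\sigma>0$ by Proposition 7(ii).

In the noncritical case, $\sigma=0$ forces $\psi_u$ to be additive for almost every $u$. Letting $u\uparrow0$ shows that $\varphi_+$ is additive. Dilations preserve additivity, so $M_t(\varphi-\varphi_+)$ is additive for almost every $t\in(0,1)$. Letting $t\downarrow0$ shows that $\varphi-\varphi_+$ is additive. Hence $\varphi$ is additive.

This proves Theorem 2(a). Part (c) follows from Proposition 7(i). ∎

### 7.4 Uniform cuts

Put $\Xi_k=\Xi(h_k)$. Proposition 7(iii) gives all of Theorem 3 except that $\Xi_1$ is not Gaussian.

Since $\mathcal Lh_1=\operatorname{vol}$, we have $M_th_1=h_1+t\operatorname{vol}$. The equation $T_rh_1=e^{(d-\alpha)r}h_1$ becomes
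$$e^{-(d-\alpha)r}h_1(e^rc)=h_1(c)-(e^{\alpha r}-1)|c|.$$
Therefore, almost surely,
$$\Xi_1=\lim_{t\to\infty}\big(\langle h_1,Y_t(W)\rangle-(t-1)|W|\big).$$
Let $\tau$ be the time of the first cut. It is exponential and independent of $(Y_{\tau+t}(W))_{t\ge0}$. Hence
$$\Xi_1=\Xi'-\tau|W|,$$
with $\Xi'$ independent of $\tau$. By Cramér's theorem, a sum of independent variables is Gaussian only if both summands are. So $\Xi_1$ is not Gaussian. ∎

### 7.5 Other exponents do occur

Choose the direction uniformly and cut off a volume fraction $X$ with law $\mathrm{Beta}(n,n)$. Suppose $2\mathbb EX^s=1$ and $0\le\Re s\le1$. Then $\operatorname{vol}^s$ belongs to $\mathcal B$ and is annihilated by $\mathcal L$. It is therefore an eigenfunction with exponent $ds$.

As $n\to\infty$, $2\mathbb EX^s\to2^{1-s}$ locally uniformly on $\Re s>0$. By Hurwitz's theorem, there are roots tending to $1+2\pi i/\log2$. Their real parts are less than one, since $|2\mathbb EX^s|<1$ for $\Re s\ge1$, $s\ne1$. This is the mechanism of [14].

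So, for any isotropic rate, nearly bisecting cuts produce log-periodic random fluctuations with exponent arbitrarily close to $d$. The complex exponents in Theorem 2 cannot be omitted.

## References

1. T. Schreiber, C. Thäle, *Typical geometry, second-order properties and central limit theory for iteration stable tessellations*, arXiv:1001.0990.
2. T. Schreiber, C. Thäle, Limit theorems for iteration stable tessellations, *Ann. Probab.* 41 (2013), 2261–2278.
3. T. Schreiber, C. Thäle, Second-order properties and central limit theory for the vertex process of iteration infinitely divisible and iteration stable random tessellations in the plane, *Adv. Appl. Probab.* 42 (2010), 913–935.
4. T. Schreiber, C. Thäle, *Intrinsic volumes of the maximal polytope process in higher dimensional STIT tessellations*, arXiv:1006.5338.
5. T. Schreiber, C. Thäle, *Shape-driven nested Markov tessellations*, arXiv:1101.5973.
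6. W. Nagel, V. Weiss, Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration, *Adv. Appl. Probab.* 37 (2005), 859–883.
7. J. Mecke, W. Nagel, V. Weiss, A global construction of homogeneous random planar tessellations that are stable under iteration, *Stochastics* 80 (2008), 51–67.
8. R. Cowan, New classes of random tessellations arising from iterative division of cells, *Adv. Appl. Probab.* 42 (2010).
9. W. Nagel, E. Biehler, *On the consistency of cell division processes*, arXiv:1312.0397.
10. S. Martínez, W. Nagel, *Tessellation-valued processes that are generated by cell division*, arXiv:2303.16297.
11. S. Martínez, W. Nagel, *STIT tessellations: ergodic limit theorems and bounds for the speed of convergence*, arXiv:1609.01138.
12. R. León, W. Nagel, J. Ohser, S. Arscott, Modeling crack patterns by modified STIT tessellations, *Image Anal. Stereol.* 39 (2020), 33–46.
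13. H.-O. Georgii, T. Schreiber, C. Thäle, Branching random tessellations with interaction: a thermodynamic view, *Ann. Probab.* 43 (2015).
14. S. Janson, R. Neininger, The size of random fragmentation trees, *Probab. Theory Related Fields* 142 (2008).
15. Y.-X. Ren, R. Song, R. Zhang, *Central limit theorems for supercritical branching nonsymmetric Markov processes*, arXiv:1404.0116.
16. C. B. C. Dean, E. Horton, *Functional central limit theorems for non-local branching Markov processes*, arXiv:2502.19382.
17. A. Iksanov, K. Kolesko, M. Meiners, Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes, *Ann. Probab.* 52 (2024).
18. H. Hennion, Quasi-compactness and absolutely continuous kernels, *Probab. Theory Related Fields* 139 (2007).
19. N. Dunford, J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.
20. R. Sh. Liptser, A. N. Shiryaev, *Theory of Martingales*, Kluwer, 1989.
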